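\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\grt}{\mathfrak{grt}_{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Period polynomial relations and torsion at every prime]
{Period polynomial relations, torsion at every prime, and the
Broadhurst--Kreimer conjecture over $\Z_{(p)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

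\begin{abstract}
The Broadhurst--Kreimer conjecture predicts that period polynomials give all
rational relations among the depth-one generators of the depth-graded motivic
Lie algebra, and that there are no syzygies. We show that, for the standard
generators, both assertions fail integrally at every prime $p$. Over
$\Z_{(p)}$ there are additional relations in depth three, and modulo $p$ there
is homology in every degree. For $p=2$ the generators of weights
$5,13,29,61,\ldots$ commute with one another. Thus the direct reduction modulo
a prime that proves the Deligne--Drinfeld conjecture has no analogue for this
presentation. The rational conjecture remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A multiple zeta value (MZV) of weight $k_{1}+\cdots+k_{d}$ and depth $d$ is a
real number
\[
\zeta(k_{1},\ldots,k_{d})\coloneqq\sum_{0<n_{1}<\cdots<n_{d}}
n_{1}^{-k_{1}}\cdots n_{d}^{-k_{d}}\qquad(k_{i}\geq1,\ k_{d}\geq2).
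\]
The associator relations among these numbers are governed by the
Grothendieck--Teichm\"uller Lie algebra $\grt$, whose structure is now known.

\begin{thm}[Brown \cite{BrownMT}; OpenAI \cite{OpenAI}]
Over $\Q$, the Lie algebra $\grt$ is free on one generator in each odd weight
$a\geq3$.
\end{thm}

The upper bound in this theorem is proved modulo $2$. Willwacher
\cite{Willwacher} shows that $\grt(\F_{2})$ is itself free on generators of the
same weights. Hirose \cite{Hirose} shows that confluence relations reduce every
MZV to the Hoffman basis over $\Z_{(2)}$. It is natural to ask whether the
refinement of this picture by depth also holds over $\Z_{(2)}$, or over some
other $\Z_{(p)}$.

Let $V$ be the free $\Z$-module on symbols $\sigma_{3},\sigma_{5},\ldots$,
where $\sigma_{a}$ has weight $a$ and depth one. We identify
\[
V^{\otimes n}=x_{1}^{2}\cdots x_{n}^{2}\,\Z[x_{1}^{2},\ldots,x_{n}^{2}],\qquad
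\sigma_{a_{1}}\otimes\cdots\otimes\sigma_{a_{n}}
=x_{1}^{a_{1}-1}\cdots x_{n}^{a_{n}-1}.
\]
Let $R\subset V^{\otimes2}$ be the module of polynomials $P$ such that
\begin{equation}
P(x,y)+P(y,x)=0,\qquad P(x,y)+P(y,z)+P(z,x)=0,\qquad z\coloneqq-x-y.
\label{eq:period}
\end{equation}
It is a saturated submodule. Let $L\subset T(V)$ be the free Lie ring on $V$,
graded by depth. Then $R\subset L_{2}$, and we put
\[
\g\coloneqq L/(R).
\]

Let $\dd$ be the Lie ring generated, under the Ihara bracket, by the elements
$\operatorname{ad}(e_{0})^{a-1}e_{1}$ for odd $a\geq3$, inside the free Lie
ring on $e_{0},e_{1}$. These elements are the standard depth-one generators of
the depth-graded motivic Lie algebra. The module $\dd$ is torsion-free.

\begin{thm}[Ihara--Takao \cite{Ihara}; Goncharov \cite{Goncharov}; Schneps
\cite{Schneps}]
The kernel of $L_{2}\to\dd_{2}$ is $R$. Its rank in weight $k$ is the dimension
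of the space $S_{k}$ of cusp forms of weight $k$ for $\SL_{2}(\Z)$.
\end{thm}

We therefore have a surjection $\g\to\dd$. The following statement is part of
the homological form of the Broadhurst--Kreimer conjecture \cite{BK}.

\begin{conjecture}[Brown \cite{BrownDepth}; see also Enriquez--Lochak \cite{EL}]
\label{conj:BK}
The map $\g\otimes\Q\to\dd\otimes\Q$ is an isomorphism, and
$H_{n}(\g\otimes\Q)=0$ for $n\geq3$.
\end{conjecture}

By semicontinuity, the second assertion would follow from the same vanishing
for $\g\otimes\F_{p}$ at one prime $p$. We prove that there is no such prime.

This is an obstruction to a method, and it falls well short of the main open
problems of the subject. We neither prove nor disprove
Conjecture~\ref{conj:BK}, and we obtain no new bound on the dimensions of spaces
of MZVs.

\subsection{Main results}

For a Lie algebra $\mathfrak{h}$ over a field $K$, write
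$H_{n}(\mathfrak{h})\coloneqq\operatorname{Tor}_{n}^{U\mathfrak{h}}(K,K)$.

\begin{thm}\label{thm:main}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] For every $n\geq1$, the group $H_{n}(\g\otimes\F_{p})$ is nonzero in
depth $n$.
\item[(ii)] There are a constant $c>0$ and an infinite arithmetic progression
of weights $k$ for which the subgroup of $\g_{3}$ killed by $p$ has dimension
at least $ck^{2}$ in weight $k$.
\end{enumerate}
\end{thm}

Since $\dd$ is torsion-free, the torsion of $\g$ maps to zero in $\dd$.

\begin{cor}\label{cor:relations}
For every prime $p$, the standard generators of $\dd\otimes\Z_{(p)}$ satisfy
relations of depth three which do not lie in the ideal generated by $R$.
\end{cor}

At the prime $2$ we can be explicit. For $e\geq1$, let $A_{e}$ be the space of
symmetric homogeneous polynomials $Q\in ab\,\F_{2}[a,b]$ of degree $e$ with
\begin{equation}
Q(a,b)+Q(b,a+b)+Q(a+b,a)=0.\label{eq:period-two}
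\end{equation}

\begin{thm}\label{thm:two}
The part of $R\otimes\F_{2}$ of weight $4e+2$ is
$\{Q(x^{4},y^{4}):Q\in A_{e}\}$. In particular, the elements
$\sigma_{2^{i}-3}$ for $i\geq3$ commute pairwise in $\g\otimes\F_{2}$, and
$\g_{3}$ has $2$-torsion in weight $5+13+29=47$.
\end{thm}

For example, the relation of weight $18$ is
$8[\sigma_{3},\sigma_{15}]-25[\sigma_{5},\sigma_{13}]+26[\sigma_{7},\sigma_{11}]$.

\subsection{Motivic consequences and earlier work}

The proof of Theorem~\ref{thm:main}\,(i) uses only the quadratic relations. It
therefore applies to every graded Lie $\Z_{(p)}$-form of the depth-graded
motivic Lie algebra whose depth-one part is spanned by the standard generators.
Each such form has a special fiber of infinite cohomological dimension. We do
not treat forms in which the generators are rescaled by arbitrary powers of $p$.

Our construction uses the triangular invariants of M\`ui \cite{Mui} and the
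invariants of Dickson \cite{Dickson}. Alternating sums of triangular invariants
are familiar from the Steinberg summands of Mitchell and Priddy \cite{MP}. A
link between Dickson invariants and torsion in the cohomology of $\SL_{2}(\Z)$
appears in work of Deng \cite{Deng}. The additional point here is a lifting
statement. Equations \eqref{eq:period} have more solutions over $\F_{p}$ than
over $\Z$, and we need solutions which come from $R$.

We also need the absence of rational syzygies in depth three. This is a known
consequence of Goncharov's work \cite{Goncharov}, which uses the cohomology of
$\GL_{3}(\Z)$; see \cite{EL}. We give an elementary proof by counting sign
changes. It relies on the classical variation-diminishing argument for Descartes
systems \cite{Karlin}.

\subsection{Outline of the proof of the main theorem}\label{sec:outline}

Put $V_{p}\coloneqq V\otimes\F_{p}$ and
$R_{p}\coloneqq R\otimes\F_{p}\subset V_{p}^{\otimes2}$. The next proposition
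is proved in Sections~\ref{sec:construction} and~\ref{sec:signs}.

\begin{prop}\label{prop:key}\leavevmode
\begin{enumerate}
\item[(i)] For every prime $p$ and every $n\geq2$, the space
$R_{p}\otimes V_{p}^{\otimes(n-2)}$ contains a nonzero polynomial which is
antisymmetric in all $n$ variables. For $n=3$, such polynomials span a space of
dimension at least $ck^{2}$ in weight $k$, for some $c>0$ and all $k$ in an
infinite arithmetic progression.
\item[(ii)] The space $R\otimes V\otimes\RR$ contains no nonzero polynomial
which is antisymmetric in all three variables.
\end{enumerate}
\end{prop}

We deduce Theorem~\ref{thm:main}. The enveloping algebra of $\g\otimes\F_{p}$
is $T(V_{p})/(R_{p})$. By the reduced bar complex, the part of
$H_{n}(\g\otimes\F_{p})$ of depth $n$ is
\[
\bigcap_{i=1}^{n-1}V_{p}^{\otimes(i-1)}\otimes R_{p}\otimes V_{p}^{\otimes(n-i-1)}.
\]
For $n=1$ this is $V_{p}$. For $n\geq2$ it contains the polynomials of
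Proposition~\ref{prop:key}\,(i), by antisymmetry. This proves part (i).

The module $\g_{3}$ is the cokernel of the bracket
$\beta:R\otimes V\to L_{3}$. By the Poincar\'e--Birkhoff--Witt theorem, $L_{3}$
is a direct summand of $V^{\otimes3}$, and in $V^{\otimes 3}$ we have
\[
\beta(f)=f(x_{1},x_{2},x_{3})-f(x_{2},x_{3},x_{1}).
\]
Every $f\in R\otimes V$ is antisymmetric in $x_{1},x_{2}$. Over any field, the
kernel of $\beta$ therefore consists of the totally antisymmetric elements.
By Proposition~\ref{prop:key}\,(ii), $\beta$ is injective over $\Z$. The snake
lemma for multiplication by $p$ now gives
\begin{equation}
\g_{3}[p]\cong\{f\in R_{p}\otimes V_{p}:f\text{ is totally antisymmetric}\},
\label{eq:torsion}
\end{equation}
compatibly with weights. Part (ii) follows from
Proposition~\ref{prop:key}\,(i).

\section{Lifting solutions modulo $p$}\label{sec:lifting}

Fix an even integer $d\geq2$. Let $M$ be the module of homogeneous polynomials
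of degree $d$ in $\Z_{p}[x,y]$. Let $M^{-}\subset M$ consist of the
antisymmetric polynomials which are even in each variable. For $v\in M$, put
\[
v^{-}\coloneqq v(x,y)-v(y,x),\qquad
\nu(v)\coloneqq v(x,y)+v(y,z)+v(z,x),\qquad
\alpha(v)\coloneqq\nu(v^{-}).
\]
Thus $\alpha(v)$ is the alternating sum of $v$ over the six permutations of
$x,y,z$. Write $[v]$ for the class of $\alpha(v)$ in $M/\nu(M^{-})$.

\begin{lem}\label{lem:invariance}
We have $[v\circ\gamma]=[v]$ for all $v\in M$ and $\gamma\in\SL_{2}(\Z_{p})$.
\end{lem}

\begin{proof}
The substitution $(x,y)\mapsto(y,z)$ is an even permutation of $x,y,z$, so it
does not change $\alpha(v)$.

Next let $\gamma$ be the substitution $(x,y)\mapsto(y,-x)$. Write
$v=v_{0}+v_{1}$, with $v_{0}$ even and $v_{1}$ odd in each variable. Then
$(v\circ\gamma)^{-}=-v_{0}^{-}+v_{1}^{-}$. Hence
\[
\alpha(v)-\alpha(v\circ\gamma)=2\nu(v_{0}^{-})\in\nu(M^{-}).
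\]

These two substitutions generate $\SL_{2}(\Z)$, which is dense in
$\SL_{2}(\Z_{p})$. The submodule $\nu(M^{-})$ is closed, so the lemma follows
by continuity.
\end{proof}

\begin{lem}\label{lem:lift}
Let $v\in M$ be even in each variable. Suppose that
\[
v(x,y+bx)\equiv v(tx,t^{-1}y)\equiv v(x,y)\pmod{p^{5}}
\qquad(b\in\Z_{p},\ t\in\Z_{p}^{\times}),
\]
and that $v^{-}(x,0)\equiv0\pmod p$. Then the reduction of $v^{-}$ lies in
$R_{p}$.
\end{lem}

\begin{proof}
For an integer $b\geq1$, put
\[
w_{b}\coloneqq p^{-5}\bigl(v(x,y)-v(x,y+bx)\bigr)\in M.
\]
Since $w_{b+1}=w_{b}+w_{1}(x,y+bx)$, Lemma~\ref{lem:invariance} gives
$[w_{b}]=b[w_{1}]$.

Take $t\coloneqq p+1$, and write $v(tx,t^{-1}y)=v+p^{5}u$ with $u\in M$. Then
\[
w_{1}(tx,t^{-1}y)=w_{t^{2}}(x,y)+u(x,y)-u(x,y+t^{2}x).
\]
By Lemma~\ref{lem:invariance} again, $[w_{1}]=[w_{t^{2}}]=t^{2}[w_{1}]$. Hence
there is $P'\in M^{-}$ with
\[
p(p+2)\,\alpha(w_{1})=\nu(P').
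\]

Since $v$ is even in $y$, we have $v(x,y+x)=v(x,z)$. This polynomial is
obtained from $v$ by a transposition of $x,y,z$. Therefore
$p^{5}\alpha(w_{1})=2\alpha(v)$. It follows that
\[
P\coloneqq v^{-}-\frac{p^{4}}{2(p+2)}P'
\]
satisfies $\nu(P)=0$. The constant $p^{4}/(2(p+2))$ lies in $p\Z_{p}$ for every
prime, including $p=2$. Thus $P\in M^{-}$ and $P\equiv v^{-}\pmod p$.

The polynomial $x^{d}-y^{d}$ also lies in $M^{-}\cap\ker\nu$, and $P(1,0)$ is
divisible by $p$. So $P-P(1,0)(x^{d}-y^{d})$ satisfies \eqref{eq:period}, is
divisible by $x^{2}y^{2}$, and is congruent to $v^{-}$. By the flatness of
$\Z_{p}$ over $\Z$, it belongs to $R\otimes\Z_{p}$.
\end{proof}

\section{Proof of Proposition \ref{prop:key} (i)}\label{sec:construction}

For $1\leq i\leq n$, put
\[
X_{i}(x_{1},\ldots,x_{i})\coloneqq\prod_{0\leq a_{1},\ldots,a_{i-1}<p}
(x_{i}+a_{1}x_{1}+\cdots+a_{i-1}x_{i-1}).
\]

\begin{lem}\label{lem:nonzero}
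Let $e_{1}>\cdots>e_{n}\geq1$. Then
\[
F_{n}\coloneqq\sum_{w\in\mathfrak{S}_{n}}\sgn(w)\prod_{i=1}^{n}
X_{i}(x_{w(1)},\ldots,x_{w(i)})^{e_{i}}
\]
is divisible by $x_{1}\cdots x_{n}$ and is nonzero modulo $p$.
\end{lem}

\begin{proof}
The first claim holds because $x_{i}$ is a factor of $X_{i}$. For the second,
work modulo $p$ and use induction on $n$, the case $n=1$ being clear. The term
indexed by $w$ vanishes along $x_{n}=0$ to order exactly $e_{w^{-1}(n)}$.
Divide $F_{n}$ by $x_{n}^{e_{n}}$ and set $x_{n}=0$. Only the terms with
$w(n)=n$ survive. Their sum is $F_{n-1}$ times the $e_{n}$-th power of the
product of all nonzero $\F_{p}$-linear forms in $x_{1},\ldots,x_{n-1}$. This is
nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}\,(i)]
Put $N\coloneqq(p-1)p^{5}$. Let $I\in\Z[x_{1},\ldots,x_{n}]$ be a homogeneous
polynomial whose reduction is a nonzero invariant of $\GL_{n}(\F_{p})$; for
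instance, $I=1$. Set
\[
G\coloneqq I^{N}\prod_{i=1}^{n}X_{i}^{N(n+1-i)}.
\]

Let $B$ be the group of substitutions
\[
x_{i}\longmapsto t_{i}x_{i}+\sum_{j<i}b_{ij}x_{j}
\qquad(t_{i}\in\Z_{p}^{\times},\ b_{ij}\in\Z_{p}).
\]
Modulo $p$, such a substitution multiplies each $X_{i}$ by an element of
$\F_{p}^{\times}$, and so fixes $X_{i}^{p-1}$. Polynomials congruent modulo $p$
have $p^{5}$-th powers congruent modulo $p^{6}$. Hence $G$ is invariant under
$B$ modulo $p^{6}$.

The group $B$ contains all sign changes. If a monomial of $G$ has an odd
exponent, twice its coefficient is therefore divisible by $p^{6}$. Let $G'$ be
obtained from $G$ by deleting these monomials. Then $G'\equiv G\pmod{p^{5}}$.
Thus $G'$ is even in each variable and invariant under $B$ modulo $p^{5}$.
Define
\[
f\coloneqq\sum_{w\in\mathfrak{S}_{n}}\sgn(w)\,G'(x_{w(1)},\ldots,x_{w(n)}).
\]
Its reduction $\bar{f}$ is $I^{N}F_{n}$, with $e_{i}=N(n+1-i)$. By
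Lemma~\ref{lem:nonzero}, $\bar{f}$ is a nonzero totally antisymmetric element
of $V_{p}^{\otimes n}$.

Let $h$ be the part of the sum defining $f$ in which $w^{-1}(1)<w^{-1}(2)$.
Then
\[
f=h(x_{1},x_{2},x_{3},\ldots,x_{n})-h(x_{2},x_{1},x_{3},\ldots,x_{n}).
\]
In every term of $h$, the argument $x_{1}$ precedes $x_{2}$. So $h$ is invariant
modulo $p^{5}$ under $x_{2}\mapsto x_{2}+bx_{1}$ and under
$(x_{1},x_{2})\mapsto(tx_{1},t^{-1}x_{2})$.

Fix a monomial in $x_{3},\ldots,x_{n}$, and let $v(x_{1},x_{2})$ be its
coefficient in $h$. Its coefficient in $f$ is $v^{-}$, which is divisible by
$x_{2}$ modulo $p$. If $v$ is constant, then $v^{-}=0$. Otherwise $v$ satisfies
the hypotheses of Lemma~\ref{lem:lift}. In both cases the reduction of $v^{-}$
lies in $R_{p}$. This proves that
$\bar{f}\in R_{p}\otimes V_{p}^{\otimes(n-2)}$.

Now let $n=3$. By Dickson's theorem \cite{Dickson}, the invariants of
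$\GL_{3}(\F_{p})$ form a polynomial ring on three homogeneous generators. Let
$D$ be the product of their degrees. For each $j\geq1$, there are at least
$\binom{j+2}{2}$ monomials of degree $jD$ in these generators. As $I$ runs over
them, the polynomials $I^{N}F_{3}$ are linearly independent. They all have
weight $jDN+\deg F_{3}+3$, which gives the stated bound.
\end{proof}

\section{Proof of Proposition \ref{prop:key} (ii)}\label{sec:signs}

\subsection{Signs of periods}

Let $k=2m+2$, $r\coloneqq\dim S_{k}$ and $h\coloneqq\lfloor(m-1)/2\rfloor$. We
use the Eichler--Shimura theorem in the following form \cite[Section 1]{KZ}.
Every element of $R\otimes\RR$ of weight $k$ is equal to
\begin{equation}
\sum_{i=1}^{m-1}(-1)^{i}\binom{2m}{2i}\rho_{i}\,x^{2i}y^{2m-2i},\qquad
\rho_{i}\coloneqq\int_{0}^{\infty}\phi(\sqrt{-1}\,t)\,t^{2i}\,dt,
\label{eq:ES}
\end{equation}
for a unique $\phi\in S_{k}$ with real Fourier coefficients.

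\begin{lem}\label{lem:periods}
If $\phi\neq0$, there are no indices $1\leq i_{0}<\cdots<i_{r}\leq h$ with
$(-1)^{j}\rho_{i_{j}}\geq0$ for all $j$.
\end{lem}

\begin{proof}
The form $\phi$ is the product of $\Delta^{r}$, a monomial in $E_{4},E_{6}$,
and a polynomial of degree at most $r-1$ in the modular invariant. On the ray
$\sqrt{-1}\,t$ with $t>1$, the forms $\Delta,E_{4},E_{6}$ have no zeros and the
modular invariant is injective. Hence $\phi(\sqrt{-1}\,t)$ changes sign at
exactly $s\leq r-1$ points $t_{1},\ldots,t_{s}$ of $(1,\infty)$. By modularity,
\[
\rho_{i}=\int_{1}^{\infty}\phi(\sqrt{-1}\,t)K_{i}(t)\,dt,\qquad
K_{i}(t)\coloneqq t^{2i}-(-1)^{m}t^{2m-2i}.
\]

Take any indices $1\leq l_{0}<\cdots<l_{s}\leq h$. Choose a nonzero combination
$K=\sum_{j}a_{j}K_{l_{j}}$ vanishing at $t_{1},\ldots,t_{s}$. Suppose that
$(a_{0},\ldots,a_{s})$ has $u$ sign changes. Then the coefficients of $K$ have
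at most $2u+1$ sign changes, and the positive roots of $K$ are stable under
$t\mapsto1/t$. By Descartes' rule, $K$ has at most $u$ roots in $(1,\infty)$,
counted with multiplicity. Thus $u=s$. The $a_{j}$ are therefore nonzero and
alternate in sign, and the $t_{j}$ are simple and are the only roots of $K$ in
$(1,\infty)$.

Normalize $a_{0}>0$. The function $\phi(\sqrt{-1}\,t)K(t)$ does not change sign
on $(1,\infty)$. Its sign for large $t$ depends only on $\phi$ and $m$.
Consequently $\sum_{j}a_{j}\rho_{l_{j}}$ is nonzero, and its sign is independent
of the choice of $l_{0},\ldots,l_{s}$.

If indices as in the statement existed, this sum would be nonnegative for
$(i_{0},\ldots,i_{s})$ and nonpositive for $(i_{1},\ldots,i_{s+1})$. This is a
contradiction.
\end{proof}

\begin{lem}\label{lem:line}
Let $\sum_{i=1}^{m-1}c_{i}x^{2i}y^{2m-2i}$ be a nonzero element of
$R\otimes\RR$. Choose signs $\varepsilon_{i}\in\{\pm1\}$ with
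$\varepsilon_{i}c_{i}\geq0$. Then
\[
\#\{1\leq i\leq m-2:\varepsilon_{i}=\varepsilon_{i+1}\}\leq\frac{m-5}{3}.
\]
\end{lem}

\begin{proof}
Call an equality $\varepsilon_{i}=\varepsilon_{i+1}$ a repetition. By
\eqref{eq:ES} and Lemma~\ref{lem:periods}, applied to $\pm\phi$, there are at
most $r-1$ repetitions in $\varepsilon_{1},\ldots,\varepsilon_{h}$. This holds
for every allowed choice of signs.

We have $c_{m-i}=-c_{i}$. Let $h'\leq h$ be maximal with $c_{h'}\neq0$. We may
replace each of $\varepsilon_{h'+1},\ldots,\varepsilon_{h}$ by
$\varepsilon_{h'}$ and still have an allowed choice. Hence
$\varepsilon_{1},\ldots,\varepsilon_{h'}$ has at most $r-1-(h-h')$ repetitions.
By symmetry, the same bound holds for
$\varepsilon_{m-h'},\ldots,\varepsilon_{m-1}$. Since
$\varepsilon_{m-h'}=-\varepsilon_{h'}$, the remaining segment has at most
$m-2h'-1$ repetitions. The total is at most $2r-3+m-2h$.

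If $m$ is odd, this equals $2r-2$, and $r\leq k/12=(m+1)/6$. If $m$ is even, it
equals $2r-1$. In that case every form in $S_{k}$ is divisible by $E_{6}$, so
$r\leq(k-6)/12=(m-2)/6$. Both cases give the stated bound.
\end{proof}

\subsection{Counting on a triangle}

\begin{proof}[Proof of Proposition~\ref{prop:key}\,(ii)]
Suppose that
\[
f=\sum_{\substack{i_{1}+i_{2}+i_{3}=n\\ i_{1},i_{2},i_{3}\geq1}}
c(i_{1},i_{2},i_{3})\,x_{1}^{2i_{1}}x_{2}^{2i_{2}}x_{3}^{2i_{3}}
\]
is a nonzero totally antisymmetric element of $R\otimes V\otimes\RR$. Form a
graph whose vertices are the triples in this sum. Join two triples if their
difference is a permutation of $(1,-1,0)$. Let $E$ be the number of edges.

A positive triple with sum $n-1$ gives a triangle, by adding $1$ to each of its
coordinates in turn. These $E/3$ triangles partition the edges. The edges are
also partitioned by the lines on which one coordinate is fixed. A line on which
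the other two coordinates have sum $m$ has $m-2$ edges. By antisymmetry, the
values of $c$ along any line are the coefficients of an element of
$R\otimes\RR$.

For $s=1,2,3$, color each vertex by the sign of $c$ if $c\neq0$ there, and by
$(-1)^{i_{s}}$ otherwise. Let $T$ be the number of pairs consisting of an index
$s$ and an edge which is monochromatic in the $s$-th coloring. Every triangle
has a monochromatic edge in every coloring. Therefore $T\geq E$.

On a line where $c$ vanishes identically, each edge is monochromatic for exactly
one $s$. Such a line contributes $m-2$ to $T$. By Lemma~\ref{lem:line}, any
other line contributes at most $m-5$. Since $f\neq0$, there is a line of the
second kind. Hence $T<E$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

\begin{lem}\label{lem:fourth}
If $P\in R$ has weight $4e+2$, then $P\equiv Q(x^{4},y^{4})\pmod2$ for some
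$Q\in A_{e}$.
\end{lem}

\begin{proof}
Write $P=P_{0}(s,t)$ with $s=x^{2}$ and $t=y^{2}$. The polynomial $P_{0}$ has
even degree $2e$. By \eqref{eq:period},
\[
P_{0}(s,t)+P_{0}(t,s+t+2xy)-P_{0}(s,s+t+2xy)=0.
\]
Take the part which is odd in $x$, divide by $2xy$, and reduce modulo $2$. Let
$q$ be the reduction of the derivative of $P_{0}$ in its second argument. With
$u\coloneqq s+t$, we obtain
\[
q(s+u,u)=q(s,u).
\]
Since $\deg P_{0}$ is even, we can write $q(s,u)=s\,q_{0}(s^{2},u^{2})$. The
part of the last identity which is odd in $u$ reads
$u\,q_{0}(s^{2}+u^{2},u^{2})=0$. Thus $q=0$, and $P_{0}$ is a polynomial in
$s^{2},t^{2}$ modulo $2$. The conditions defining $A_{e}$ now follow from
\eqref{eq:period} and $(x+y)^{4}\equiv x^{4}+y^{4}$.
\end{proof}

\begin{lem}\label{lem:dimension}
We have $\dim A_{e}\leq\lfloor(e-1)/3\rfloor$.
\end{lem}

\begin{proof}
Let $Q\in A_{e}$. Setting $b=a$ in \eqref{eq:period-two} gives $Q(a,a)=0$.
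Hence $Q=ab(a+b)Q'$, where $Q'$ is symmetric of degree $e-3$ and satisfies
\eqref{eq:period-two}. No nonzero constant satisfies \eqref{eq:period-two}, so
$A_{e}=0$ for $e\leq3$. For $e\geq4$, the single condition $Q'(1,0)=0$ implies
that $Q'\in A_{e-3}$. Thus $\dim A_{e}\leq\dim A_{e-3}+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $R$ is saturated, its reduction has dimension
$\dim S_{4e+2}=\lfloor(e-1)/3\rfloor$ in weight $4e+2$.
Lemmas~\ref{lem:fourth} and~\ref{lem:dimension} give the first assertion.

For $1\leq i<j$, the polynomial $a^{2^{i}}b^{2^{j}}+a^{2^{j}}b^{2^{i}}$ is
invariant under $\GL_{2}(\F_{2})$. The rational function $1/(ab)$ satisfies
\eqref{eq:period-two}. Their product
\[
a^{2^{i}-1}b^{2^{j}-1}+a^{2^{j}-1}b^{2^{i}-1}
\]
therefore lies in $A_{2^{i}+2^{j}-2}$. It corresponds to
$[\sigma_{2^{i+2}-3},\sigma_{2^{j+2}-3}]$, so this bracket vanishes in
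$\g\otimes\F_{2}$.

In particular, the alternating sum of the six permutations of
$\sigma_{5}\otimes\sigma_{13}\otimes\sigma_{29}$ is a nonzero element of
$R_{2}\otimes V_{2}$. By \eqref{eq:torsion}, it gives an element of order $2$
in $\g_{3}$ of weight $47$.
\end{proof}

\end{document}
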